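\documentclass[10pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\colim}{colim}
\newcommand{\ssec}{\subsection}
\newcommand{\sssec}{\subsubsection}
\newcommand{\kk}{\Bbbk}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Sph}{\mathrm{Sph}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\Hecke}{\mathrm{Hecke}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\QCoh}{\mathrm{QCoh}}
\newcommand{\ICoh}{\mathrm{IndCoh}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\RHom}{\operatorname{RHom}}
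\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Dmod}{\mathfrak{D}}
\newcommand{\GO}{G(\mathbb{O})}
\newcommand{\GK}{G(\mathbb{K})}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gch}{{\check{G}}}
\newcommand{\gch}{\check{\mathfrak{g}}}
\newcommand{\Nch}{{\check{\mathcal{N}}}}
\newcommand{\OmG}{\Omega\gch/\Gch}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\onetemp}{\mathbf{1}^{\mathrm{temp}}}
\newcommand{\ltemp}{{}^{\mathrm{temp}}}
\newcommand{\HBM}{H_{\mathrm{BM}}}
\newcommand{\pt}{\mathrm{pt}}

\begin{document}

\title{Homogeneity and anti-temperedness of dualizing sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Beraldo's theorem that the dualizing sheaf of $\Bun_G$ is anti-tempered when $G$ is not a torus. The main point is that the dualizing sheaf of an indscheme with enough vector group actions has no cohomology sheaves, because the support of a coherent submodule would be stable under all these actions. The same remark shows that $\mathsf{Maps}(\Sigma,G)$ has no Borel-Moore homology, for any smooth affine curve $\Sigma$. We also derive the big cell formula for the tempered unit from the self-duality of exterior algebras.
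\end{abstract}

\maketitle

\section{Introduction}

\ssec{Overview}

\sssec{}

We work over an algebraically closed field $\kk$ of characteristic zero. Fix a connected reductive group $G$ with Langlands dual $\Gch$, a smooth projective curve $X$ and a point $x \in X(\kk)$. Hecke modifications at $x$ make $\Dmod(\Bun_G)$, the DG category of D-modules on the stack of $G$-bundles on $X$, a module over the spherical category $\Sph_G$.

Arinkin and Gaitsgory \cite[Section 12]{AG} used this action and the derived Satake equivalence to single out the \emph{tempered} objects of $\Dmod(\Bun_G)$. These are the automorphic counterparts of quasi-coherent sheaves on the stack of $\Gch$-local systems. The objects of the right orthogonal are called \emph{anti-tempered}. The definitions are recalled in Section \ref{ssec:temp}.

\sssec{}

Answering a conjecture of Gaitsgory and V. Lafforgue, Beraldo \cite{Ber} showed that $\omega_{\Bun_G}$ is anti-tempered. His proof has two long parts: a formula for the tempered unit of $\Sph_G$, obtained by computing Serre functors, and a t-structure estimate, obtained by means of the Ran space. Our \emph{first goal} is a one-page proof of his theorem, in which the formula is not needed and the estimate takes one paragraph. Our \emph{second goal} is to give short proofs of his intermediate results as well.

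\ssec{The main results}

The four theorems below are all due to Beraldo, and they carry the same letters as in \cite{Ber}. Our proofs use no result of that paper.

\begin{mainthm} \label{thm:A}
Assume that $G$ is not a torus. Then, for any choice of $x$, the object $\omega_{\Bun_G}$ is anti-tempered: we have $\RHom(\F, \omega_{\Bun_G}) \simeq 0$ for every tempered $\F \in \Dmod(\Bun_G)$.
\end{mainthm}

By adjunction, this says that the compactly supported de Rham cohomology of a tempered D-module is zero.

\sssec{}

For a smooth affine curve $\Sigma$, write $G[\Sigma]$ for the indscheme of maps $\Sigma \to G$. The Borel-Moore homology $\HBM$ of an indscheme is the colimit of the Borel-Moore homologies of its closed subschemes.

\begin{mainthm} \label{thm:B}
If $G$ is not a torus, then $\HBM(G[\Sigma]) \simeq 0$.
\end{mainthm}

\sssec{}

Put $\GK = G(\!(t)\!)$, $\GO = G[[t]]$ and $G(R) = G[t^{-1}]$. The inclusion $G(R) \subset \GK$ induces a map
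$$
f: G \backslash G(R)/G \longrightarrow \GO \backslash \GK / \GO .
$$
Let $(f^!)^R$ be the right adjoint of $f^!$, and let $\onetemp$ be the tempered part of the unit of $\Sph_G$.

\begin{mainthm} \label{thm:C}
For any $G$, we have $\onetemp \simeq (f^!)^R(\omega_{G \backslash G(R)/G})$.
\end{mainthm}

\sssec{}

An object of a DG category with a t-structure is \emph{infinitely connective} if it lies in degrees $\leq -n$ for all $n$.

\begin{mainthm} \label{thm:D}
If $G$ is not a torus, then $\omega_{G[\Sigma]}$ is infinitely connective.
\end{mainthm}

\ssec{Related results}

\sssec{}

Two other routes to Theorem \ref{thm:A} have appeared since \cite{Ber}. The first one identifies the anti-tempered objects with the kernel of Whittaker averaging, see \cite[Theorem 1.4.8]{Ram} and \cite[Section 4]{FR}. The second one starts from the theorem of \cite{BF} that equivariant cohomology corresponds to restriction to the Kostant slice, and uses Koszul duality to determine the spectral counterpart of the dualizing sheaf $\omega_{\Sph} \in \Sph_G$, see \cite[Section 4]{Ram} and \cite[Section 3]{Fae}.

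Both routes lead to finer statements, which we do not reprove: F{\ae}rgeman and Raskin treat all sheaves with irregular nilpotent singular support, and F{\ae}rgeman shows that $\omega_{\Bun_G}$ is maximally anti-tempered. Building on the latter work, Suzuki \cite{Suz} has computed the Langlands transform of $\omega_{\Bun_G}$.

\sssec{}

Each of these routes requires a theorem that computes a specific functor on $\Sph_G$ in terms of $\Gch$. Ours does not. Derived Satake is needed to state Theorem \ref{thm:A}, and beyond the definitions we use only that it takes IC sheaves to objects of degree zero.

\ssec{The structure of the paper}

Section \ref{sec:prelim} recalls definitions and standard facts. Theorem \ref{thm:A} is proved in Section \ref{sec:A}, and a reader interested only in that theorem can stop there. Theorems \ref{thm:B} and \ref{thm:D} are proved in Section \ref{sec:BD}. Section \ref{sec:C}, which is independent of the previous two, proves Theorem \ref{thm:C}.

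\ssec{The main techniques and ideas}

\sssec{Homogeneity}

The new ingredient is Lemma \ref{lem:key}. Every symmetry of an indscheme preserves its dualizing sheaf, while a coherent D-module has finite dimensional support. When the orbits are large, these two facts force the cohomology sheaves of the dualizing sheaf to vanish. This replaces the argument of \cite[Section 7]{Ber}, which is also the one followed in \cite[Section 7]{ADR}. A similar phenomenon is well known for Whittaker sheaves on the affine Grassmannian, see \cite[Section 6.3]{GL}.

\sssec{From the t-structure to temperedness}

The idea that the t-structure of $\Sph_G$ detects anti-temperedness is Beraldo's \cite{Ram}. Convolution with $\omega_{\Sph}$ is a basic tool of \cite{Fae}. We need only an easy instance of each idea, and we prove it directly.

\sssec{Exterior algebras}

As in \cite{Ber}, we obtain Theorem \ref{thm:C} by comparing a duality formula on the spectral side with one on the automorphic side. Here both formulas come from a single lemma about exterior algebras, so that the cohomology of the nilpotent cone and the miraculous duality of $\Bun_G(\mathbb{P}^1)$ are not needed. The use of the contraction principle in this setting goes back to V. Lafforgue \cite{Laf}.

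\section{Preliminaries and basic notations} \label{sec:prelim}

DG categories are cocomplete and ``continuous'' means colimit preserving. Degrees are cohomological, tensor products are derived, and $(-)^*$ is the $\kk$-linear dual.

\ssec{D-modules on indschemes}

\sssec{} \label{sssec:t}

By an indscheme we mean the colimit $\Y$ of a sequence of closed embeddings $Y_0 \subseteq Y_1 \subseteq \cdots$ of schemes of finite type. Denote the inclusions by $i_m: Y_m \to \Y$. Then $\Dmod(\Y)$ is the colimit of the categories $\Dmod(Y_m)$ along pushforwards, and $\F \simeq \colim_m \, (i_m)_* i_m^! \F$ for every object $\F$.

The t-structure on $\Dmod(\Y)$ is the usual one, see \cite[Section 4.3]{GR}: an object $\F$ lies in degrees $\geq 0$ iff all the $i_m^! \F$ do. Equivalently, $\Dmod(\Y)^{\leq 0}$ is generated under colimits and extensions by the subcategories $(i_m)_* \Dmod(Y_m)^{\leq 0}$. The functors $(i_m)_*$ are t-exact and the cohomology functors $H^i$ commute with filtered colimits. In particular, an object of the heart is the union of its \emph{coherent} submodules, meaning those that come from a coherent D-module on some $Y_m$.

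An object lying in degrees $\geq n$ for all $n$ is killed by every $i_m^!$, hence it is zero. So $\F$ is infinitely connective iff $H^i(\F) = 0$ for all $i$.

\sssec{} \label{sssec:sub}

Let $V$ be a vector space of dimension $n$ and $p: V \times \Y \to \Y$ the projection. The functor $p^![-n]$ is t-exact, and we write it as $M \mapsto \CO_V \boxtimes M$. We will need the following standard fact: \emph{for $M$ in the heart, every D-submodule of $\CO_V \boxtimes M$ equals $\CO_V \boxtimes M'$ for a unique submodule $M' \subseteq M$.}

To see this, note that uniqueness is clear. We may therefore work Zariski locally on each $Y_m$ and, by Kashiwara's lemma, assume that $\Y$ is a smooth affine variety. Suppose that a submodule of $\kk[v_1, \ldots, v_n] \otimes M$ contains a finite sum $\sum_\alpha v^\alpha \otimes s_\alpha$. Applying $\partial_v^\beta$, with $\beta$ of maximal degree among the exponents that occur, we find that it contains $1 \otimes s_\beta$. By induction on the number of terms, it contains each $1 \otimes s_\alpha$.

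\ssec{The spherical category}

\sssec{} \label{sssec:sph}

Let $\Gr_G = \GO \backslash \GK$ be the affine Grassmannian, with its right action of $\GK$, and let $\Sph_G = \Dmod(\Gr_G/\GO)$. We write $\star$ for convolution, $\one$ for its unit and $\omega_{\Sph}$ for the dualizing sheaf of $\Gr_G/\GO$.

The forgetful functor $\Sph_G \to \Dmod(\Gr_G)$ is continuous and conservative, and it sends $\omega_{\Sph}$ to $\omega_{\Gr_G}$. We equip $\Sph_G$ with the t-structure that makes it t-exact. The simple objects of the heart are the IC sheaves $\IC_\lambda$ of the $\GO$-orbits, indexed by dominant coweights, and $\one = \IC_0$.

Call an object of $\Sph_G$ \emph{finite} if it is bounded and its cohomologies have finite length. For example, the dualizing sheaf of a closed union of finitely many orbits is finite, since it is a bounded holonomic complex.

\sssec{} \label{sssec:hecke}

Let $\Hecke_x$ classify pairs of $G$-bundles on $X$ with an isomorphism over $X - x$. It comes with two projections $h_1, h_2: \Hecke_x \to \Bun_G$. Restriction to the formal disc at $x$, with a chosen coordinate $t$, gives a map $r: \Hecke_x \to \Gr_G/\GO$. The action of $\Sph_G$ on $\Dmod(\Bun_G)$ is
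$$
\CS \star \F = (h_1)_! \big( r^! \CS \overset{!}{\otimes} h_2^! \F \big).
$$
Here $(h_1)_!$ is the left adjoint of $h_1^!$, which exists because $h_1$ is ind-proper.

\ssec{Tempered objects} \label{ssec:temp}

\sssec{}

Put $\Omega\gch = \Spec \Sym(\gch^*[1])$. Thus $\QCoh(\OmG)$ is the derived category of $\Gch$-equivariant DG modules over the exterior algebra $\Sym(\gch^*[1])$. Via the augmentation, the irreducible representation $V_\lambda$ of $\Gch$ is such a module, placed in degree zero. There are full embeddings
$$
\QCoh(\OmG) \subseteq \ICoh_\Nch(\OmG) \subseteq \ICoh(\OmG)
$$
with continuous right adjoints, where the subscript $\Nch$ stands for nilpotent singular support. The right adjoint of the composite embedding sends a coherent complex to itself.

\begin{thm}[Derived Satake, {\cite[Theorem 5]{BF}, \cite[Section 12]{AG}}]
There is a monoidal equivalence $\Sph_G \simeq \ICoh_\Nch(\OmG)$ extending the usual geometric Satake equivalence: $\IC_\lambda$ corresponds to the image of $V_\lambda$ under the right adjoint $\ICoh(\OmG) \to \ICoh_\Nch(\OmG)$.
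\end{thm}

\sssec{}

We obtain a fully faithful functor $\Xi: \QCoh(\OmG) \to \Sph_G$ with a continuous right adjoint $\Psi$, and
\begin{equation} \label{eqn:IC}
\Psi(\IC_\lambda) \simeq V_\lambda .
\end{equation}
The image of $\Xi$ is a two-sided ideal $\ltemp\Sph_G$, and the adjunction is $\Sph_G$-linear. The \emph{tempered unit} is $\onetemp := \Xi\Psi(\one)$.

\sssec{}

For a left $\Sph_G$-module category $\CC$, the tempered subcategory is by definition $\ltemp\CC := \ltemp\Sph_G \otimes_{\Sph_G} \CC$. Tensoring the adjunction $(\Xi,\Psi)$ with $\CC$, we see that $\ltemp\CC \to \CC$ is fully faithful, with right adjoint $\onetemp \star -$. Hence
\begin{equation} \label{eqn:anti}
c \in \CC \text{ is anti-tempered} \iff \onetemp \star c \simeq 0.
\end{equation}
For $\CC = \Sph_G$, the functor $\onetemp \star -$ is $\Xi\Psi$.

\section{Proof of Theorem \ref{thm:A}} \label{sec:A}

\ssec{Homogeneity}

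\begin{lem} \label{lem:key}
Let $\Y$ be an indscheme. Suppose that, for every $y \in \Y(\kk)$ and every $n$, there is an action of $\Ga^n$ on $\Y$ for which $y$ has trivial stabilizer. Then $H^i(\omega_\Y) = 0$ for all $i$.
\end{lem}

\begin{proof}
Suppose that $M := H^i(\omega_\Y)$ is nonzero. Choose a nonzero coherent submodule $N \subseteq M$. Its support $Z$ is nonempty and finite dimensional. Pick $y \in Z(\kk)$ and $n > \dim Z$, and let $a: V \times \Y \to \Y$ be an action of $V = \Ga^n$ for which $y$ has trivial stabilizer.

The map $a$ differs from the projection $p$ by an automorphism of $V \times \Y$, so $a^![-n]$ is t-exact. Since $a^! \omega_\Y \simeq \omega_{V \times \Y} \simeq p^! \omega_\Y$, we get
$$
a^! N[-n] \; \subseteq \; a^! M[-n] \; \simeq \; p^! M[-n] \; = \; \CO_V \boxtimes M .
$$
By Section \ref{sssec:sub}, the support $a^{-1}(Z)$ of the leftmost term has the form $V \times Z'$. It contains $(0,y)$, hence all of $V \times \{y\}$. Thus $Z$ contains the $n$-dimensional orbit of $y$, a contradiction.
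\end{proof}

\sssec{}

Until the end of Section \ref{sec:BD}, we assume that $G$ is not a torus and we fix a root subgroup $u: \Ga \hookrightarrow G$.

\begin{cor} \label{cor:Gr}
We have $H^i(\omega_{\Gr_G}) = 0$, and hence $H^i(\omega_{\Sph}) = 0$, for all $i$.
\end{cor}

\begin{proof}
The elements $u(c_1 t^{-1} + \cdots + c_n t^{-n})$ form a subgroup $V \simeq \Ga^n$ of $\GK$ that meets $\GO$ trivially. So the point $\GO g$ of $\Gr_G$ has trivial stabilizer in $g^{-1} V g$, and Lemma \ref{lem:key} applies.
\end{proof}

\ssec{The local statement}

\begin{prop} \label{prop:local}
We have $\Psi(\omega_{\Sph}) \simeq 0$. Equivalently, $\onetemp \star \omega_{\Sph} \simeq 0$.
\end{prop}

\begin{proof}
By \eqref{eqn:IC}, the functor $\Psi$ sends finite length objects of the heart of $\Sph_G$ to the heart of $\QCoh(\OmG)$. Therefore it commutes with $H^i$ on finite objects. Exhausting $\Gr_G$ by closed unions of finitely many orbits, we write $\omega_{\Sph}$ as the colimit of a sequence of finite objects $\omega_m$. Since $\Psi$ and $H^i$ commute with filtered colimits,
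$$
H^i(\Psi(\omega_{\Sph}))
\simeq \colim_m H^i(\Psi(\omega_m))
\simeq \colim_m \Psi(H^i(\omega_m))
\simeq \Psi(H^i(\omega_{\Sph})).
$$
The last term vanishes by Corollary \ref{cor:Gr}. So the DG module $\Psi(\omega_{\Sph})$ is acyclic.
\end{proof}

\ssec{Deducing Theorem \ref{thm:A}}

By Section \ref{sssec:hecke}, we have $\omega_{\Sph} \star \omega_{\Bun_G} \simeq (h_1)_! \, h_1^! \, \omega_{\Bun_G}$. The trivial modification is a closed embedding $s: \Bun_G \to \Hecke_x$ with $h_1 \circ s = \mathrm{id}$. Hence the composition of counits
$$
\omega_{\Bun_G} \simeq (h_1)_! \, s_! \, s^! \, h_1^! \, \omega_{\Bun_G}
\longrightarrow (h_1)_! \, h_1^! \, \omega_{\Bun_G}
\longrightarrow \omega_{\Bun_G}
$$
is the identity. It follows that $\onetemp \star \omega_{\Bun_G}$ is a retract of $\onetemp \star \omega_{\Sph} \star \omega_{\Bun_G}$, which is zero by Proposition \ref{prop:local}. In view of \eqref{eqn:anti}, this proves Theorem \ref{thm:A}. \qed

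\section{Proof of Theorems \ref{thm:B} and \ref{thm:D}} \label{sec:BD}

\ssec{Proof of Theorem \ref{thm:D}}

Since $\Sigma$ is an affine curve, $H^0(\Sigma, \CO_\Sigma)$ has a subspace $V$ of any given finite dimension. The vector group $V$ acts freely on $G[\Sigma]$ by $(v, \phi) \mapsto (u \circ v) \cdot \phi$. By Lemma \ref{lem:key}, all the cohomologies of $\omega_{G[\Sigma]}$ vanish. By Section \ref{sssec:t}, this means that $\omega_{G[\Sigma]}$ is infinitely connective. \qed

\ssec{Proof of Theorem \ref{thm:B}}

This deduction is the one of \cite[Section 6.1]{Ber}, and we include it for completeness. Embedding $G$ in an affine space and bounding the poles at infinity, we write $G[\Sigma] = \colim_m Y_m$ with each $Y_m$ affine. Let $\Gamma: \Dmod(G[\Sigma]) \to \Vect$ be the continuous functor that restricts to de Rham cohomology on each $\Dmod(Y_m)$. Then $\HBM(G[\Sigma]) \simeq \Gamma(\omega_{G[\Sigma]})$.

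De Rham cohomology on an affine scheme is right t-exact: after a closed embedding in an affine space, it is the functor $- \otimes_D \CO$ on right D-modules. By the description of $\Dmod(G[\Sigma])^{\leq 0}$ in Section \ref{sssec:t}, the functor $\Gamma$ is right t-exact too. Theorem \ref{thm:D} now shows that $\HBM(G[\Sigma])$ is an infinitely connective complex of vector spaces, hence zero. \qed

\section{Proof of Theorem \ref{thm:C}} \label{sec:C}

\ssec{Outline}

Let $G$ be any connected reductive group. Put $d = \dim G = \dim \Gch$ and
$$
\mathcal{B} := (f^!)^R(\omega_{G \backslash G(R)/G}).
$$
The category $\Sph_G$ is compactly generated and its compact objects are finite, see \cite[Section 12.2]{AG}. By the Yoneda lemma, it suffices to construct isomorphisms
\begin{equation} \label{eqn:goal}
\RHom(\CS, \onetemp) \; \simeq \; \RHom(\one, \CS)^*[d] \; \simeq \; \RHom(\CS, \mathcal{B}),
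\end{equation}
functorial in the compact object $\CS \in \Sph_G$. Both will come from the next lemma.

\begin{lem} \label{lem:ext}
Let $E$ be a finite dimensional graded vector space in odd negative degrees, and let $-d$ be the degree of the socle $\det E$ of the exterior algebra $A = \Sym(E)$. Let a reductive group $L$ act on $E$, trivially on $\det E$. For $L$-equivariant DG $A$-modules $M$ with finite dimensional total cohomology, there is a functorial isomorphism
$$
\big( \RHom_A(M,A) \otimes_A \kk \big)^L \simeq \big( \RHom_A(\kk, M)^L \big)^*[d].
$$
\end{lem}

\begin{proof}
A generator of $\det E$ gives an equivariant isomorphism of $A$-modules $A \simeq A^*[d]$. Hence $\RHom_A(M,A) \simeq M^*[d]$. By adjunction, $(M^* \otimes_A \kk)^* \simeq \RHom_A(\kk, M)$. Each cohomology of $M^* \otimes_A \kk$ is finite dimensional, because the $A$-module $M^*$ is a finite extension of shifts of $\kk$ and $\kk \otimes_A \kk \simeq \Sym(E[1])$. We may thus dualize to get $M^* \otimes_A \kk \simeq \RHom_A(\kk,M)^*$. Now take $L$-invariants.
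\end{proof}

\ssec{The spectral side}

\sssec{}

Take $A = \Sym(\gch^*[1])$ and $L = \Gch$, and regard $\Sph_G$ as a full subcategory of $\ICoh(\OmG)$. The embedding has a continuous right adjoint, so it preserves compact objects. Thus $\CS$ is a coherent complex, that is, an equivariant $A$-module $M$ with finite dimensional total cohomology.

For $K \in \QCoh(\OmG)$, we have
$$
\RHom(\CS, \Xi(K)) \simeq \big( \RHom_A(M,A) \otimes_A K \big)^{\Gch},
$$
since the two sides are continuous in $K$ and agree functorially for $K$ perfect. By \eqref{eqn:IC}, we have $\onetemp \simeq \Xi(\kk)$. So $\RHom(\CS, \onetemp)$ is the left side of the formula of Lemma \ref{lem:ext}.

\sssec{}

The functor $\Psi$ is the restriction of the canonical functor $\ICoh(\OmG) \to \QCoh(\OmG)$. The latter is t-exact and an equivalence on objects bounded below, see \cite[Section 1.2]{ICoh} and \cite[Section 3.2]{finiteness}. As $\CS$ is bounded below in $\ICoh(\OmG)$, we obtain
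$$
\RHom(\one, \CS) \simeq \RHom(\Psi(\one), \Psi(\CS)) \simeq \RHom_A(\kk, M)^{\Gch}.
$$
Lemma \ref{lem:ext} now gives the first isomorphism of \eqref{eqn:goal}.

\ssec{The automorphic side}

\sssec{}

This time take $L$ trivial and $A = H_*(G)$, an exterior algebra with socle in degree $-d$. By \cite[Section 7.2]{finiteness}, the $!$-pullback to $\pt$ identifies $\Dmod(\pt/G)$ with the category of DG $A$-modules, and $\omega_{\pt/G}$ with $\kk$.

The big cell $\Gr_G^\circ = G \backslash G(R)$ is open in $\Gr_G$, see \cite{Fal}, and the source of $f$ is $\Gr_G^\circ/G$. The functor $(f^!)^R$ is $*$-extension from this open set followed by $*$-averaging from $G$ to the group scheme $\GO$. In particular, it is continuous.

\sssec{}

Let $\pi: \Gr_G^\circ/G \to \pt/G$ be the projection and $e$ its unit section. Since $\CS$ is finite, $f^! \CS$ is holonomic with support of finite type, so that $M := \pi_! f^! \CS$ is defined. By adjunction,
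$$
\RHom(M, K) \simeq \RHom(\CS, (f^!)^R \pi^! K) \qquad \text{for all } K \in \Dmod(\pt/G).
$$
The right side is continuous in $K$. Hence $M$ is compact, that is, a perfect $A$-module. Taking $K = \omega_{\pt/G}$, we find
\begin{equation} \label{eqn:aut1}
\RHom(\CS, \mathcal{B}) \simeq \RHom_A(M, \kk) \simeq \RHom_A(M,A) \otimes_A \kk .
\end{equation}

\sssec{}

Recall the contraction principle, see \cite[Section 3.2]{Braden}. Suppose that the multiplicative monoid $\mathbb{A}^1$ acts on an affine scheme of finite type, with $0$ acting as the constant map to a point $z$. Then, for a $\mathbb{G}_m$-equivariant holonomic D-module, the natural map from its $!$-fiber at $z$ to its compactly supported cohomology is an isomorphism.

We claim that the counit map
$$
e^! f^! \CS \simeq \pi_! \, e_! \, e^! f^! \CS \longrightarrow \pi_! f^! \CS
$$
is an isomorphism for every finite $\CS$. It is enough to check this for $\CS = \IC_\lambda$, and after pulling back along the smooth cover $\pt \to \pt/G$. Identify $\Gr_G^\circ$ with the ind-affine kernel of the evaluation map $G(R) \to G$ at $t = \infty$. The substitutions $t^{-1} \mapsto c \, t^{-1}$, for $c \in \mathbb{A}^1$, contract it to the unit point. Each $\GO$-orbit is stable under loop rotation, so $\IC_\lambda$ is $\mathbb{G}_m$-equivariant. The contraction principle, applied to the support of $\IC_\lambda$ in $\Gr_G^\circ$, proves the claim.

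\sssec{}

The unit $\one$ is the pushforward of the dualizing sheaf of the closed substack $\pt/\GO$. Moreover, $\Dmod(\pt/\GO) \simeq \Dmod(\pt/G)$, as the kernel of $\GO \to G$ is pro-unipotent. Together with the claim, this yields
\begin{equation} \label{eqn:aut2}
\RHom(\one, \CS) \simeq \RHom(\omega_{\pt/G}, e^! f^! \CS) \simeq \RHom_A(\kk, M).
\end{equation}
The second isomorphism of \eqref{eqn:goal} follows from \eqref{eqn:aut1}, \eqref{eqn:aut2} and Lemma \ref{lem:ext}. This proves Theorem \ref{thm:C}. \qed

\begin{rem}
The isomorphism just constructed is canonical once generators of the lines $\det(\gch)$ and $H_d(G)$ are fixed. In any case, an isomorphism $\onetemp \simeq \mathcal{B}$ is unique up to a scalar, because $\Xi$ is fully faithful and the degree zero endomorphisms of $\kk \in \QCoh(\OmG)$ are scalars.
\end{rem}

\end{document}
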